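# Stable rings of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a commutative ring stable if each of its regular ideals is a projective module over the endomorphism ring of that ideal. Olberding characterized stability for integral domains and for one-dimensional local rings. We characterize it for all commutative rings, both through the integral closure and through completions. We then show that every stable local ring that is not integrally closed comes from its integral closure in one of two ways: as the preimage of an Artinian ring, or as the kernel of a derivation. Finally, we list up to isomorphism the complete stable local rings with regular maximal ideal that are not Bass rings.

## 1. Introduction

An ideal of a commutative ring is *regular* if it contains a nonzerodivisor, and *stable* if it is projective over its endomorphism ring. A ring is *stable* if all its regular ideals are stable, and *finitely stable* if the finitely generated ones are. The subject grew out of work of Bass [2], Lipman [9], and Sally and Vasconcelos [20] on Noetherian rings. The basic examples are the *Bass rings*: the reduced Noetherian local rings with finite normalization whose ideals are all two-generated.

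Outside the Noetherian case, stability has been characterized for two classes of rings. The first is the class of integral domains. Olberding determined the integrally closed stable domains [11, Theorem 4.6] and classified stable domains by means of pullbacks [12]. He also proved that stable domains have finite character and stable overrings [13, Theorems 3.3 and 5.1]. Later work on domains includes [3] and [5].

The second class, treated by Olberding in [17], consists of the one-dimensional local rings $R$ with regular maximal ideal. Such a ring is stable exactly when its integral closure $\overline R$ is a Dedekind ring with at most two maximal ideals and $R\subseteq\overline R$ is *quadratic*, meaning that every intermediate $R$-module is a ring [17, Theorem 4.2]. Theorems 4.5 and 4.7 of [17] express the same property through a completion of $R$. For arbitrary rings, Rush [19] and Olberding [16, Corollary 5.11] characterized the weaker property of finite stability.

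Our main theorem characterizes stability with no hypothesis on the dimension, the number of maximal ideals or the zerodivisors. A ring has *finite character* if each nonzerodivisor lies in only finitely many maximal ideals. It is *Prüfer* if its finitely generated regular ideals are invertible. A Prüfer ring is *strongly discrete* if $P\ne P^2$ for every regular prime $P$.

**Theorem 4.2.** *The following are equivalent for a commutative ring $R$.*

1. *$R$ is stable.*
2. *$R$ is finitely stable and has finite character, its regular maximal ideals are stable, and $PR_P$ is principal for every regular nonmaximal prime $P$.*
3. *$R\subseteq\overline R$ is quadratic, $\overline R$ is a strongly discrete Prüfer ring of finite character, at most two maximal ideals of $\overline R$ lie over each maximal ideal of $R$, and $R_P=\overline R_P$ for every nonmaximal prime $P$.*
4. *$R$ has finite character, and $PR_P$ is principal for every regular nonmaximal prime $P$. For every regular maximal ideal $M$, we have $M^2R_M\subseteq mR_M$ for some $m\in M$, and the $M$-adic completion of $R$ either is a Bass ring or has a prime ideal of square zero whose residue ring is a DVR.*
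5. *Every overring of $R$ is stable.*

In a one-dimensional local ring, finite character and the conditions on nonmaximal primes hold automatically, and one returns to the characterizations in [17]. For domains, the equivalence of (1), (2), (3) and (5) is in substance contained in [12, 13]. Our proof uses neither special case. In particular, it replaces the tower of blow-ups in [13, 17] by a dichotomy for the extension $R\subseteq\overline R$ (Proposition 3.3).

Section 5 turns the characterization into a classification. Theorem 5.1 constructs all stable local rings from the integrally closed ones. It covers, among others, the one-dimensional rings that are neither reduced nor complete, whose description is singled out as a difficulty at the end of Section 4 of [17]. Theorem 5.4 classifies the completions occurring in [17, Theorem 4.7] by three invariants: a complete DVR, a cardinal, and a number measuring the failure of the ring to be an idealization.

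*Conventions.* Rings are commutative and unital, and local rings need not be Noetherian. We write $Q(R)$ for the total quotient ring of $R$ and $\operatorname{Jac}R$ for its Jacobson radical. A DVR is a rank one discrete valuation domain. The Nagata idealization of a $B$-module $L$ is denoted $B\star L$.

## 2. Preliminaries and background

### 2.1. Regular ideals and localization

Localization can create new nonzerodivisors. As a result, and in contrast to the case of domains, it need not preserve stability.

**Example 2.1.** Let $D=k[x,y]$ with $k$ a field, let $\mathfrak n=(x,y)$, and let $R=D\star\bigoplus_{\mathfrak m\ne\mathfrak n}D/\mathfrak m$, where $\mathfrak m$ runs over maximal ideals. Every nonunit of $R$ is a zerodivisor, so $R$ is stable. However, $D_{\mathfrak n}$ is a localization of $R$ and is not stable.

We therefore work relative to a ring of fractions, as in the relative theory of [16].

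**Setting 2.2.** Let $\Sigma$ be a multiplicative set of nonzerodivisors of a ring $R$. Put $Q=\Sigma^{-1}R$, and let $S$ be the integral closure of $R$ in $Q$. In Sections 2–4 we use the following terms.

- An *overring* is a ring between $R$ and $Q$.
- An element is *regular* if it is a unit of $Q$. An $R$-submodule $X\subseteq Q$ is *regular* if it contains a regular element. Equivalently $XQ=Q$, or $X$ meets $\Sigma$.
- We put $(X:Y)=\{q\in Q:qY\subseteq X\}$ and $E(X)=(X:X)$.
- If $T$ is an overring, a $T$-submodule $X\subseteq Q$ is *invertible over $T$* if $XY=T$ for some $T$-submodule $Y\subseteq Q$. We call $X$ *stable* if it is invertible over some overring.

Stable rings, finitely stable rings, strongly discrete Prüfer rings and finite character are defined accordingly. When $Q=Q(R)$ we have $S=\overline R$, and these are the notions of the introduction [17, Lemma 3.4(3)].

**Remarks 2.3.** We use the following standard facts freely.

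(1) If $X$ is invertible over $T$, then $X$ is finitely generated over $T$ and $E(X)=T$. If $T$ is semilocal, then $X=xT$ with $x$ regular. If $T$ is local, $x$ can be taken from any generating set of $X$.

(2) Multiplication by a regular element preserves invertibility. Thus if $R$ is stable, so is every regular $X$ with $\sigma X\subseteq R$ for some $\sigma\in\Sigma$. If $R$ is finitely stable (respectively Prüfer), every finitely generated regular submodule of $Q$ is stable (respectively invertible over $R$). A Prüfer ring is integrally closed in $Q$.

(3) For a prime $P$ of $R$, a subscript $P$ denotes localization at $R\setminus P$. **We always consider $R_P$ relative to $Q_P$.** Its integral closure is then $S_P$. If $P$ is not regular, then $R_P=S_P=Q_P$.

(4) We have $(X:Y)_P=(X_P:Y_P)$ if $Y$ is finitely generated. If $X$ is stable, then $X_P$ is stable and $E(X_P)=E(X)_P$. Every (finitely generated) regular ideal of $R_P$ is extended from a (finitely generated) regular ideal of $R$. Hence the stable, finitely stable and Prüfer properties pass to $R_P$.

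### 2.2. Quadratic extensions

An extension $R\subseteq T$ is quadratic if and only if $xy\in R+Rx+Ry$ for all $x,y\in T$. This condition can be checked locally, and it implies that the extension is integral.

**Lemma 2.4** (Handelman [8, Lemma 5]). *A finite-dimensional quadratic algebra over a field $k$ is a local ring with residue field $k$, a field of degree two over $k$, the ring $k\times k$, or, when $k=\mathbb F_2$, the ring $k\times k\times k$.*

The next result is due to Rush [19]; see also [16]. We include a proof in our setting.

**Proposition 2.5.** *If $R$ is finitely stable, then $R\subseteq S$ is quadratic, $S$ is Prüfer, and at most two maximal ideals of $S$ lie over each maximal ideal of $R$.*

*Proof.* Let $X\subseteq Q$ be a finitely generated regular $R$-module, and write $XY=E$ with $E=E(X)$. If $1=\sum x_iy_i$ with $x_i\in X$ and $y_i\in Y$, then $E=\sum y_iX$. So $E$ is a finite $R$-module, and $E\subseteq S$. Hence $XS$ is invertible over $S$, and $S$ is Prüfer.

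For the other assertions we may assume that $R$ is local, with maximal ideal $M$. Then $E$ is semilocal, so $X=zE$ with $z\in X$ regular. If $R\subseteq X\subseteq S$, then $z^{-1}\in E$ and $z$ is integral over $E$. Thus $z$ is a unit of $E$, and $X=E$ is a ring. This shows that $R\subseteq S$ is quadratic.

Suppose that $S$ has at least three maximal ideals. Then so does some finite $R$-subalgebra $B$ of $S$. By Lemma 2.4, $R/M=\mathbb F_2$ and $B/MB\cong\mathbb F_2^3$. As $R\ne Q$, there is a regular $r\in M$. Choose $x,y\in B$ with images $(1,1,0)$ and $(0,1,1)$, and take $X=Rr+Rx+Ry$. Then $XB=B$, so the element $z\in X$ above is a unit of $S$, and hence of $B$. But the image of $X$ does not contain $(1,1,1)$, a contradiction. ∎

### 2.3. Strongly discrete Prüfer rings

For domains the following facts are well known; cf. [1, 18].

**Proposition 2.6.**

1. *If $R$ is Prüfer and $P$ is a regular prime with $P\neq P^2$, then $PR_P$ is principal.*
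2. *$R$ is a strongly discrete Prüfer ring if and only if $PR_P$ is principal for every regular prime $P$.*
3. *If $R$ is a local strongly discrete Prüfer ring, then every regular submodule $Y\subseteq Q$ equals $xE(Y)$ for some regular $x\in Y$.*

*Proof.* Over a local Prüfer ring, Remarks 2.3(1) applied to $xR+yR$ gives:

$(\dagger)$ If $x$ is regular and $y\in Q$, then either $y\in xR$, or $x\in yR$ and $y$ is regular.

(1) After localizing at a maximal ideal where $P$ and $P^2$ differ, we may assume that $R$ is local. Take $p\in P\setminus P^2$. Since $P^2$ is regular, $(\dagger)$ shows that $p$ is regular. If $a\in P$, then either $a\in pR$, or $p=ab$ with $b\in R\setminus P$. Hence $PR_P=pR_P$.

(2) One implication follows from (1). Conversely, suppose that $PR_P$ is principal for all regular $P$. Its generator is a regular nonunit of $R_P$, so $P\ne P^2$.

Let $I$ be a finitely generated regular ideal, and suppose that $J=I(R:I)$ is proper. Localizing at a prime minimal over $J$, we may assume that $R$ has maximal ideal $pR$, with $p$ regular, and that $p^n\in J\subseteq pR$ for some $n$. Then $p^{-1}(R:I)\subseteq(R:I)$. Hence $p^{-1}J\subseteq J$, which gives $1\in J$, a contradiction.

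(3) Put $T=E(Y)$. If $T=Q$, then $Y=Q$ and we take $x=1$. Otherwise let $P$ be the set of elements of $R$ that are not units of $T$. If $a,b\in R$ and $a+b\notin P$, then the regular ideal $aR+bR$ is generated by $a$ or by $b$, and that generator is not in $P$. It follows that $P$ is a prime ideal. It is regular because $T\ne Q$.

Write $PR_P=pR_P$ with $p\in P$. Then $PT=pT$, so $p$ is regular. Since $p^{-1}\notin T$, there exists $x\in Y\setminus pY$. As $pY$ is regular, $(\dagger)$ shows that $x$ is regular. If $y\in Y\setminus xR$, then $x=ay$ with $a\in R$. Here $a\notin P$, because $PY=pY$. Thus $y\in xT$, and so $Y=xT$. ∎

### 2.4. Completions and Bass rings

Let $m$ be a nonzerodivisor of a ring $B$, and let $\widehat B=\varprojlim B/m^nB$. Then $m$ is a nonzerodivisor of $\widehat B$, the ring $\widehat B$ is $m$-adically complete, and $\widehat B/m^n\widehat B=B/m^nB$ for all $n$. If $mB$ is a maximal ideal, it follows that $\widehat B$ is a DVR. We use "complete" to mean complete and separated.

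**Theorem 2.7** (Bass [2, Corollary 7.3]; Greither [6, Theorem 2.1]; see [17, Theorems 2.11 and 5.8]).

1. *A Bass ring has dimension at most one and is stable relative to its total quotient ring.*
2. *A reduced one-dimensional Noetherian local ring whose normalization is a two-generated module is a Bass ring.*

## 3. Local rings with quadratic integral closure

The following hypotheses are in force throughout this section. By Proposition 2.5, they hold for every finitely stable local ring with regular maximal ideal.

**Setting 3.1.** In Setting 2.2, assume that $R$ is local with regular maximal ideal $M$ and residue field $k$. Assume also that $R\subseteq S$ is quadratic and that $S$ is a Prüfer ring with at most two maximal ideals.

**Lemma 3.2.**

1. *If $X\subseteq Q$ is a finitely generated regular $R$-module, then $XS=xS$ for some regular $x\in X$.*
2. *Let $t\in R$ be regular. If $a\in R\cap tS$, $y\in S$ and $ty\in R$, then $ay\in R$. In particular, $(R\cap tS)^2\subseteq tR$.*
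3. *If $x\in\operatorname{Jac}S$, then $x^2\in MS$.*
4. *If $M$ is stable, or if $S$ is strongly discrete, then the maximal ideals of $S$ are principal.*
5. *If $S=R+Rs\ne R$ and $C=(R:S)$, then $S/C$ is free over $R/C$ with basis $1,s$.*

*Proof.* (1) This is an argument of Rush [19]. Write $XS=zS$ with $z$ regular. For each maximal ideal $N$ of $S$, the subgroup $X\cap zN$ of $X$ is proper. A group is not the union of two proper subgroups, so some $x\in X$ is a unit multiple of $z$.

(2) If $a=ts$, then $ay=tsy\in t(R+Rs+Ry)\subseteq R$.

(3) The image of $x$ in $S/MS$ is nilpotent and satisfies a monic quadratic equation over $k$. Hence its square is zero.

(4) Let $N$ be a maximal ideal of $S$. If $N\ne N^2$, then $N$ is locally principal by Proposition 2.6(1). As $S$ is semilocal, $N$ is then finitely generated, and hence principal. So it suffices to exclude $N=N^2$ when $M$ is stable.

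Write $M=AE(M)$ with $A\subseteq M$ a finitely generated ideal. Then $M^2=AM\subseteq A$. If $N=N^2$, then $A\subseteq N^5$. Hence $A$ lies in the fifth power of a finitely generated regular ideal contained in $N$; write this ideal as $zS$. Choose $b\in S\setminus N$ lying in the other maximal ideal of $S$, if there is one. By (3),
$$(zb)^4\in M^2S\subseteq AS\subseteq z^5S.$$
So $b^4\in zS\subseteq N$, a contradiction.

(5) If $a,b\in R$ and $a+bs\in C$, then $bs\in R$. Thus $b\in C$, and then $a\in C$. ∎

The next proposition divides the local theory into two cases.

**Proposition 3.3.** *Suppose that the maximal ideals of $S$ are principal. Then there is a regular $m\in M$ with $MS=mS$ and $M^2=mM$. Moreover, one of the following holds:*

- *(i) $S=R+Rs$ for some $s\in S$;*
- *(ii) $S$ is local with maximal ideal $mS$, and $S=R+mS$.*

*Proof.* Write $\operatorname{Jac}S=jS$. The ring $S/j^2S$ is Artinian, and $j^2\in MS$ by Lemma 3.2(3). So $MS$ is finitely generated, and Lemma 3.2(1) gives $MS=mS$ with $m\in M$ regular. The module $m^{-1}M$ lies between $R$ and $S$, so it is a ring. Therefore $M^2=mM$.

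**Case 1:** *$S$ is not local, or its residue field is larger than $k$.*

Accordingly, choose $s\in S$ lying in exactly one maximal ideal, or having residue outside $k$. Then $s\notin R+MS$. For $t\in S$, consider the ring $B=R+Rs+Rt$. The quadratic $k$-algebra $B/MB$ has at most two maximal ideals, and it is not a local ring with residue field $k$. By Lemma 2.4 it has dimension two, so $1,s$ is a basis. Nakayama's lemma gives $t\in R+Rs$. Thus (i) holds.

**Case 2:** *$S$ is local with maximal ideal $\pi S$, and $S=R+\pi S$.*

If $mS=\pi S$, then (ii) holds. Otherwise $M\subseteq\pi^2S$. We show that the ring $B=R+R\pi$ contains $\pi t$ for every $t\in S$, which gives (i).

Since the extension is quadratic, $(\pi-c)t\in B$ for some $c\in R$. Put $\pi'=\pi-c$. If $c\notin M$, then $\pi'$ is a unit of $S$, and hence of $B$. So $t$ and $\pi t$ lie in $B$. If $c\in M$, then $\pi=\pi'u$ for some $u\in S$, and
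$$\pi t=\pi'ut\in\pi'(R+Ru+Rt)=R\pi'+R\pi+R\pi't\subseteq B.\qquad∎$$

The following lemma is a form of [14, Lemma 3.2].

**Lemma 3.4.** *Let $m\in R$ be regular, and suppose that $S=R+mS\subseteq R[1/m]$. Then the $R$-module structure of $H=S/R$ extends to an $S$-module structure for which the canonical map $d:S\to H$ is a derivation. Moreover, $Sh=Rh$ for all $h\in H$.*

*Proof.* We have $S=R+m^nS$ for all $n$. By Lemma 3.2(2), the submodule of $H$ killed by $m^n$ is a module over $R/(R\cap m^nS)=S/m^nS$. These structures are compatible as $n$ varies. They make $H$ an $S$-module with $Sh=Rh$ for all $h$.

The expression $d(xy)-x\,dy-y\,dx$ is biadditive and vanishes if $x$ or $y$ lies in $R$. Given $x,y\in S$, choose $n$ with $m^nx,m^ny\in R$. After subtracting elements of $R$, we may assume that $x,y\in m^nS$. Then $x\,dy=y\,dx=0$. Also $m^{2n}xy\in(R\cap m^{2n}S)^2\subseteq m^{2n}R$, so $d(xy)=0$. ∎

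**Lemma 3.5.** *Suppose that the maximal ideals of $S$ are principal and that $R_P=S_P$ for all primes $P\ne M$. Let $X$ be an $R$-module with $R\subseteq X\subseteq Q$. If $XS$ is a ring, then so is $X$.*

*Proof.* Put $W=XS$. If $W=S$, then $X$ is a ring because $R\subseteq S$ is quadratic. We assume that $W\ne S$ and prove that $X=W$.

Let $m$ be as in Proposition 3.3. The only prime of $R$ containing $m$ is $M$, so $S\subseteq R[1/m]$. For $w\in W$, write $S+Sw=a_w^{-1}S$ with $a_w$ regular. Then $a_w$ and $a_ww$ lie in $S$, and $a_w$ is a unit of $W$. If $w\notin S$, then $a_w$ is not a unit of $S$. Consequently $S$ has a maximal ideal $\pi S$ such that $\pi$ is a unit of $W$.

**Case 1:** *$S=R+Rs$.*

Choose $e$ with $m^eS\subseteq R$. Then $R+m^eW=R+m^eSX\subseteq X$. So it suffices to prove that $W=R+mW$, since iteration then gives $W=R+m^eW$. If $S$ is local, then $\pi^2\in mS$, and $mW=W$.

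Otherwise let $\pi'S$ be the second maximal ideal. The algebra $S/mS$ has dimension at most two over $k$, so it is $k\times k$. Thus $S=R+\pi'S$ and $mS=\pi\pi'S$, whence $mW=\pi'W$. Let $w\in W$. If $a_w\in\pi'S$, then $\pi'W=W$. If not, write $1=ba_w+c\pi'$ with $b,c\in S$, so that $w=b(a_ww)+c\pi'w$. In either event $w\in S+\pi'W=R+mW$.

**Case 2:** *$S$ is local with maximal ideal $mS$, and $S=R+mS$.*

Now $m$ is a unit of $W$. By Lemma 3.2(1), $W$ is the union of the modules $zS$ with $z\in X$ regular. Fix such a $z$, and let $c\in S$. We must show that $zc\in X$.

Choose $n$ with $m^nc\in R$. Since $zm^{-n}\in W$, there is a regular $y\in X$ with $zm^{-n}\in yS$. Then $a=z/y$ lies in $m^nS$. With $d$ as in Lemma 3.4 we have $a\,dc=0$, and so
$$d(ac)=c\,da\in R\,da.$$
This says that $ac\in R+Ra$. Multiplying by $y$ gives $zc\in Ry+Rz\subseteq X$. ∎

**Theorem 3.6.** *Suppose that $S$ is strongly discrete and that $R_P=S_P$ for all primes $P\ne M$. Then every regular $R$-submodule $X$ of $Q$ equals $xE(X)$ for some regular $x\in X$.*

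*Proof.* Let $N$ be a maximal ideal of $S$. By Proposition 2.6, $(XS)_N=x_NT^{(N)}$, where $x_N$ is regular and $T^{(N)}$ is an overring of $S_N$. Choose a finitely generated regular $X_0\subseteq X$ with $x_N\in(X_0S)_N$ for each $N$. By Lemma 3.2(1), $X_0S=xS$ for a regular $x\in X_0$.

Then $x_N\in xS_N$ and $x\in x_NT^{(N)}$, so $(x^{-1}XS)_N=T^{(N)}$ for each $N$. Hence $x^{-1}XS$ is a ring. By Lemmas 3.2(4) and 3.5, $x^{-1}X$ is a ring, necessarily equal to $E(X)$. ∎

We show next that the condition on nonmaximal primes is forced by stability.

**Theorem 3.7.** *If $R$ is stable, then $R_P=S_P$ for all primes $P\ne M$.*

*Proof.* Suppose not. Then there are $s\in S$ and a prime $P\ne M$ minimal over the regular ideal $I=\{r\in R:rs\in R\}$. Both $R$ and $R_P$ are stable, so Lemma 3.2(4) and Proposition 3.3 apply to both. In particular, $P^2R_P$ lies in a proper principal ideal of $R_P$, and so $IR_P$ contains a power of $PR_P$.

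Thus $(R_P+R_Ps)/R_P$ has nonzero socle. Choose $y\in Rs$ representing a nonzero element of this socle. Then $T=R_P+R_Py$ is a ring, and $PR_P$ is an ideal of $T$ because $yPR_P\subseteq R_P\cap PS_P=PR_P$. Let $D=R/P$, and let $F$ be its quotient field. We have $D\ne F$ and
$$T/PR_P=F\oplus F\bar y.$$
Let $U$ be the set of regular elements of $R\setminus P$. We will obtain a contradiction from the module $X=U^{-1}R+Ry\subseteq Q$.

**Claim 1.** *Every maximal ideal of $S$ contains a prime lying over $P$.*

This is clear if $S$ is local. Otherwise Proposition 3.3(i) holds. Put $C=(R:S)$, so that $C\subseteq I\subseteq P$. By Lemma 3.2(5), $S/C$ is flat over $R/C$, and the claim follows by going down.

**Claim 2.** *$P^2\subseteq tR$ for every $t\in U$.*

Let $c\in P$. Write $(t,c)S=zS$, $t=zt'$ and $c=zc'$, so that $(t',c')S=S$. A prime of $S$ over $P$ does not contain $t$, hence not $z$, and so it contains $c'$. By Claim 1, $c'\in\operatorname{Jac}S$. Hence $t'$ is a unit and $c\in tS$. Thus $P\subseteq R\cap tS$, and Lemma 3.2(2) applies.

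**Claim 3.** *The natural map $U^{-1}R\to F$ is onto.*

Let $t\in R\setminus P$, and let $r\in P$ be regular. By Lemma 3.2(1), $(t,r)S=zS$ for a regular element $z=at+br$ with $a,b\in R$. Since $t\in zS$ lies in no prime over $P$, we have $z\in U$. The element $a/z$ maps to the inverse of the image of $t$. This proves the claim.

By Claim 2, $\sigma X\subseteq R$ for some $\sigma\in\Sigma$. So $X$ is stable; write $XY=E$ with $E=E(X)$. We have $X_P=T$, hence $E_P=T$, and $Y\subseteq E$ because $1\in X$. Therefore $X$, $Y$ and $E$ have images $\bar X,\bar Y,\bar E$ in $T/PR_P$. By Claim 3, $\bar X=F\oplus D\bar y$.

Let $\lambda=\alpha+\beta\bar y\in\bar E$, with $\alpha,\beta\in F$. From $\lambda F\subseteq\bar X$ we get $\beta F\subseteq D$, so $\beta=0$. From $\lambda\bar y\in\bar X$ we then get $\alpha\in D$. Hence $\bar E=D$. Now $F\bar Y\subseteq\bar X\bar Y=D$, and $D$ contains no nonzero $F$-subspace. So $\bar Y=0$, which contradicts $\bar X\bar Y=D$. ∎

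## 4. Characterizations of stable rings

We return to Setting 2.2. For domains, the next result is part of [13, Theorem 3.3]. Families of comaximal ideals are a familiar means of detecting finite character; cf. [3, 4].

**Proposition 4.1.** *A stable ring has finite character.*

*Proof.* Suppose that a regular $r\in R$ lies in infinitely many maximal ideals. Let $\mathcal F$ be the set of proper finitely generated ideals containing $r$.

**Claim.** *$\mathcal F$ contains an infinite sequence $A_1,A_2,\dots$ of pairwise comaximal ideals.*

Call a member of $\mathcal F$ basic if it lies in only one maximal ideal. A nonbasic $A$ is contained in two comaximal members of $\mathcal F$, of the form $A+aR$ and $A+(1-a)R$. If some member of $\mathcal F$ is contained in no basic member, we split it in this way, keep one part, split the other, and continue. This produces the sequence.

Otherwise we construct basic ideals $A_i$ inductively. Given $A_1,\dots,A_n$, choose a maximal ideal that contains $r$ and none of the $A_i$. In it choose an element $a$ outside the $n$ maximal ideals that contain the $A_i$. Take for $A_{n+1}$ a basic ideal containing $(r,a)$. This proves the claim.

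Put $T_i=E(A_i)$ and $B_i=(T_i:A_i)$. Then $A_iB_i=T_i$, $R\subseteq B_i$ and $r^2B_i\subseteq rT_i\subseteq R$. Hence $X=\sum_iB_i$ is stable. As it is finitely generated over $E(X)$, we have $X=(B_1+\dots+B_n)E(X)$ for some $n$.

Let $j=n+1$, and let $M$ be a maximal ideal containing $A_j$. For $i\ne j$ we have $(A_i)_M=R_M$, and hence $(T_i)_M=(B_i)_M=R_M$. Therefore
$$(B_j)_M=X_M=E(X)_M=E(X_M)=(T_j)_M.$$
Multiplying by $A_j$ gives $(T_j)_M=(A_j)_M\subseteq MR_M$, which is impossible. ∎

The theorem of the introduction is the case $Q=Q(R)$ of the following.

**Theorem 4.2.** *With Setting 2.2, the following are equivalent.*

1. *$R$ is stable.*
2. *$R$ is finitely stable and has finite character, its regular maximal ideals are stable, and $PR_P$ is principal for every regular nonmaximal prime $P$.*
3. *$R\subseteq S$ is quadratic, $S$ is a strongly discrete Prüfer ring of finite character, at most two maximal ideals of $S$ lie over each maximal ideal of $R$, and $R_P=S_P$ for every nonmaximal prime $P$.*
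4. *$R$ has finite character, and $PR_P$ is principal for every regular nonmaximal prime $P$. For every regular maximal ideal $M$, we have $M^2R_M\subseteq mR_M$ for some $m\in M$, and the $M$-adic completion $A$ of $R$ either is a Bass ring or has a prime $L$ with $L^2=0$ and $A/L$ a DVR.*
5. *Every overring of $R$ is stable.*

*Proof.* Every regular element of $S$ divides an element of $\Sigma$. So if at most two maximal ideals of $S$ lie over each maximal ideal of $R$, then $R$ has finite character if and only if $S$ does. We use this throughout.

(1) ⇒ (2). Finite character is Proposition 4.1. Let $P$ be a regular prime properly contained in a maximal ideal $M$. Theorem 3.7, applied to $R_M$, gives $R_P=S_P$. Lemma 3.2(4), applied to $R_P$, then shows that $PR_P$ is principal. The remaining assertions are immediate.

(2) ⇒ (3). By Proposition 2.5, we need only prove the last condition of (3) and that $S$ is strongly discrete.

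If the last condition fails, there are $s\in S$ and a nonmaximal prime $P$ minimal over the regular ideal $\{r\in R:rs\in R\}$. Write $PR_P=pR_P$, and take the least $n$ with $p^ns\in R_P$. Then $n\ge1$, so $p^ns$ is a nonunit of $S_P$ and hence lies in $pR_P$. Cancelling $p$ contradicts the choice of $n$.

Now let $N$ be a regular prime of $S$, and put $P=N\cap R$. If $P$ is not maximal, then $S_N=R_P$, so $NS_N$ is principal. If $P$ is maximal, the same conclusion follows from Lemma 3.2(4) applied to $R_P$. By Proposition 2.6(2), $S$ is strongly discrete.

(3) ⇒ (5). Let $I$ be a regular ideal of an overring $R'$, and choose $r\in I\cap\Sigma$. Let $M_1,\dots,M_n$ be the maximal ideals of $R$ containing $r$. By Theorem 3.6, $I_{M_i}=x_iE(I_{M_i})$ for some $x_i\in I$. At every other maximal ideal $M$ of $R$ we have $I_M=R'_M=rE(I_M)$.

Put $J=Rr+\sum_iRx_i$ and $T=(I:J)$. For every maximal ideal $M$ we have $I_M=J_ME(I_M)$, and hence
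$$T_M=(I_M:J_M)=E(I_M).$$
It follows that $T$ is an overring and $I=JT$. Since each $I_M$ is generated over $T_M$ by a regular element, the equality $I(T:J)=T$ holds locally, and hence globally. Thus $I$ is stable.

(5) ⇒ (1) is trivial, so (1), (2), (3) and (5) are equivalent.

(3) ⇒ (4). The first sentence of (4) is part of (2). For the rest we may assume that $R$ is local with regular maximal ideal $M$. Let $m$ be as in Proposition 3.3. Then $M^2\subseteq mR$, so $A$ is the $m$-adic completion of $R$, and $S\subseteq R[1/m]$. Since the maximal ideals of $S$ are principal, its $m$-adic completion $\widehat S$ is a product of at most two DVRs.

Suppose that $S=R+Rs$. Then $m^eS\subseteq R$ for some $e$, so $\widehat S=\varprojlim S/m^nR$. Hence $A\subseteq\widehat S$ and $\widehat S/A\cong S/R$. Thus $A$ is reduced and one-dimensional, with normalization $\widehat S=A+As$. It is Noetherian by the Eakin–Nagata theorem [10, Theorem 3.7], and so it is a Bass ring by Theorem 2.7(2).

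Otherwise Proposition 3.3(ii) holds, and $\widehat S$ is a DVR. The map $A\to\widehat S$ is onto modulo $m$, hence onto by completeness. Its kernel is $\varprojlim(R\cap m^nS)/m^nR$, which has square zero by Lemma 3.2(2).

(4) ⇒ (3). By Proposition 2.6(2), the conditions of (3) other than finite character can be checked at the regular maximal ideals of $R$. So assume that $R$ is local, that $M$ is regular, and that $M^2\subseteq mR$ with $m\in M$. Then $m$ is regular, and $A$ is the $m$-adic completion of $R$.

By Proposition 2.6(2), $R[1/m]$ is Prüfer, hence integrally closed in $Q$. Thus $S\subseteq R[1/m]$, and $R_P=S_P$ for all $P\ne M$. By the same proposition, it remains to prove that $R\subseteq S$ is quadratic and that $S$ has at most two maximal ideals, each principal. Let $A'$ be the integral closure of $A$ in $A[1/m]$.

**Claim.** *$A\subseteq A'$ is quadratic, and $A'$ has at most two maximal ideals, each principal.*

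If $A$ is a Bass ring, then $A[1/m]=Q(A)$, and the claim follows from Theorem 2.7(1), Proposition 2.5 and Lemma 3.2(4). Otherwise $A[1/m]/L[1/m]$ is the quotient field of the DVR $A/L$, so $A'=A+L[1/m]$. This ring is local, and it is quadratic over $A$ because $L[1/m]^2=0$. Let $\pi\in A$ lift a uniformizer of $A/L$. Then $m\in\pi A+L$, so $m^2\in\pi A$ and $L[1/m]\subseteq\pi A'$. Hence $\pi A'$ is the maximal ideal of $A'$. This proves the claim.

Let $\varphi:R[1/m]\to A[1/m]$ be the canonical map. The isomorphisms $R/m^nR\cong A/m^nA$ give, for all $n\ge 0$,
$$\varphi^{-1}(A)=R,\qquad A=\varphi(R)+m^nA,\qquad A[1/m]=\varphi(R[1/m])+m^nA.$$
Let $x,y\in\varphi^{-1}(A')$, and choose $n$ with $m^nx,m^ny\in R$. Then
$$\varphi(xy)\in A+A\varphi(x)+A\varphi(y)=A+\varphi(Rx+Ry),$$
so $xy\in R+Rx+Ry$. Thus $\varphi^{-1}(A')$ is a quadratic extension of $R$. It contains $S$, and so it equals $S$.

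It follows that $\varphi$ induces an isomorphism $S/m^2S\cong A'/m^2A'$. Since $m\in\operatorname{Jac}S$, the ring $S$ has at most two maximal ideals, each of the form $N=zS+m^2S$. As $m\in N$, we have $m(1-mb)\in zS$ for some $b\in S$. Hence $m\in zS$ and $N=zS$. ∎

**Corollary 4.3.** *Let $R$ be a ring.*

1. *$R$ is stable if and only if it has finite character and $R_M$ is stable relative to $Q_M$ for each maximal ideal $M$.*
2. *If $R$ is integrally closed, then it is stable if and only if it is a strongly discrete Prüfer ring of finite character.*
3. *If $R$ is stable, then every regular ideal $I$ is generated over $E(I)$ by two elements, one of which may be any regular element of $I$.*

*Proof.* Statements (1) and (2) follow from Theorem 4.2(3). For (3), let $r\in I$ be regular. The overring $T=E(I)$ is stable, so $T/rT$ is semilocal. The invertible $T/rT$-module $I/rI$ is therefore cyclic. Thus $I=xT+rI=xT+rT$ for some $x\in I$. ∎

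**Example 4.4.** *The conditions on nonmaximal primes cannot be omitted from (2), (3) or (4).* Let $R=\mathbb Z_{(p)}+X^2\mathbb Q[[X]]$. Its integral closure $\mathbb Z_{(p)}+X\mathbb Q[[X]]$ is a strongly discrete valuation domain and is quadratic over $R$. So $R$ is finitely stable, by Lemma 3.2(1). The maximal ideal of $R$ is $pR$, and the completion is the ring of $p$-adic integers. But for $P=X^2\mathbb Q[[X]]$, the ring $R_P=\mathbb Q+X^2\mathbb Q[[X]]$ is not integrally closed. Hence $R$ is not stable.

## 5. The classification of stable local rings

From now on all notions are taken relative to the total quotient ring.

**Theorem 5.1.** *A ring $R$ is a stable local ring if and only if it is of one of the following three types.*

- *(a) $R$ is a local strongly discrete Prüfer ring.*
- *(b) $R$ is the preimage of $A$ in $S$. Here $S$ is a strongly discrete Prüfer ring, $C\subseteq\operatorname{Jac}S$ is a regular ideal, and $A$ is an Artinian local subring of $S/C$ over which $S/C$ is free of rank two.*
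- *(c) $R$ is the kernel of a surjective derivation*
$$d:S\longrightarrow\bigoplus_{\kappa}S[1/\pi]/S.$$
*Here $S$ is a local strongly discrete Prüfer ring with regular maximal ideal $\pi S$, and $\kappa$ is a nonzero cardinal.*

*The types are mutually exclusive, and $S=\overline R$ in (b) and (c).*

*Proof.* Let $R$ be stable and local, and put $S=\overline R$. By Theorem 4.2, $S$ is a strongly discrete Prüfer ring. If $R=S$, then (a) holds. Otherwise the maximal ideal $M$ of $R$ is regular, and $S\subseteq R[1/m]$ with $m$ as in Proposition 3.3.

If $S=R+Rs$, put $C=(R:S)$. Then $m^eS\subseteq C\subseteq M$ for some $e$, so $S/C$ is Artinian. It is free of rank two over $R/C$ by Lemma 3.2(5), so $R/C$ is Artinian as well. Thus (b) holds.

In the remaining case, $S$ is local with maximal ideal $mS$, and $R$ is the kernel of the derivation $S\to H=S/R$ of Lemma 3.4. We have $H=mH\neq0$, and each element of $H$ is killed by a power of $m$. So $H$ is a divisible torsion module over the DVR $\widehat S$. It is therefore a direct sum of copies of $\widehat S[1/m]/\widehat S\cong S[1/m]/S$, and (c) holds.

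Conversely, rings of type (a) are stable by Corollary 4.3(2).

In (b), the element $1$ belongs to a basis of $S/C$ over $A$, so $S=R+Rs$ for some $s$. For $b,b'\in R$ we have $(bs)(b's)\in R+Rbs$, and it follows that $R\subseteq S$ is quadratic. The maximal ideals of $S$ contain $C$, so there are at most two of them, and $R$ is local. A nonmaximal prime $P$ of $R$ does not contain $C$, so $R_P=S_P$.

In (c), we have $d(\pi^n)=n\pi^{n-1}d\pi=0$ for some $n\geq 1$. Put $m=\pi^n\in R$. The map $d$ is $R$-linear and identifies $S/R$ with its target. Hence $S\subseteq R[1/m]$ and $S=R+m^iS$ for all $i$. Given $x,y\in S$, we can therefore find $a,b\in R$ with $x\,dy=a\,dy$ and $y\,dx=b\,dx$. Then $xy-ay-bx\in R$. So $R\subseteq S$ is quadratic, and $R$ is local. The only prime of $R$ containing $m$ is the maximal ideal, so $R_P=S_P$ for all other primes $P$.

In both cases $S\subseteq R[1/c]$ for some $c\in R$ that is a nonzerodivisor of $S$. Thus $Q(R)=Q(S)$ and $S=\overline R$, and $R$ is stable by Theorem 4.2(3). Finally, $\overline R/R$ is zero in (a) and nonzero cyclic in (b), while in (c) it is not finitely generated, by Nakayama's lemma. ∎

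**Example 5.2.** Let $S=\mathbb Z_{(p)}+X\mathbb Q[[X]]$, and define $d:S\to\mathbb Q/\mathbb Z_{(p)}$ by $d(\sum a_iX^i)=a_1+\mathbb Z_{(p)}$. The kernel $\mathbb Z_{(p)}+\mathbb Z_{(p)}X+X^2\mathbb Q[[X]]$ is a two-dimensional stable ring of type (c). It has the same integral closure as the ring in Example 4.4.

By Theorem 4.2(4), a stable local ring that is complete with respect to its regular maximal ideal is one-dimensional. We finish by listing those that are not Bass rings.

**Notation 5.3.** For each isomorphism class of complete DVRs, fix a representative $V$, with residue field $k$ and uniformizer $\pi$. By Cohen's structure theorem we can fix a surjection $\rho:B\to V$ with $\rho(x)=\pi$ and kernel $fB\neq0$, where

- $B=k[[x,y]]$ and $f=y$ if $k$ has characteristic zero;
- $B=W[[x]]$, with $W$ a Cohen ring for $k$, otherwise.

In both cases $B$ is formally smooth over $\mathbb Z$ in the topology of its maximal ideal [10, §§28–29]. With the convention $\pi^\infty=0$, define $\delta\in\{0,1,\dots,\infty\}$ by
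$$\{\partial f:\partial\in\operatorname{Der}(B,V)\}=\pi^\delta V.$$
For a nonzero cardinal $\kappa$, let $L_\kappa$ be the $\pi$-adic completion of a free $V$-module of rank $\kappa$, and let $e$ be one of the basis elements. For $j=\infty$, or $j$ an integer with $0\le j<\delta$, put
$$A(V,\kappa,j)=(B\star L_\kappa)\big/\big((f,-\pi^je)\big).$$
In particular, $A(V,\kappa,\infty)=V\star L_\kappa$.

**Theorem 5.4.** *The rings $A(V,\kappa,j)$ are pairwise nonisomorphic. Up to isomorphism, they are exactly the complete stable local rings with regular maximal ideal that are not Bass rings.*

*Proof.* Since $f$ is a nonzerodivisor of $B$, the ring $A=A(V,\kappa,j)$ is an extension of $V$ by the square-zero ideal $L_\kappa$. So $A$ is local, one-dimensional and not reduced. The element $x$ is a nonzerodivisor of $A$, and $A$ is $x$-adically complete. The square of the maximal ideal $xA+L_\kappa$ lies in $xA$. Hence $A$ is complete, and it is stable by Theorem 4.2(4).

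Conversely, let $A$ be a complete stable local ring with regular maximal ideal that is not a Bass ring. By Theorem 4.2(4), $A$ is $m$-adically complete for a nonzerodivisor $m$ whose multiples include the square of the maximal ideal. Moreover, its nilradical $L$ is nonzero, $L^2=0$, and $V=A/L$ is a DVR.

The ideal $L$ is closed and $L\cap m^nA=m^nL$. So $V$ is complete, and $L$ is a complete torsion-free $V$-module. Lifting a basis of $L/\pi L$ gives an isomorphism $L\cong L_\kappa$, where $\kappa=\dim_kL/\pi L$. We can arrange that any given element of $L\setminus\pi L$ corresponds to $e$. Clearly $\kappa$ and the isomorphism class of $V$ are invariants of $A$.

We now use the usual description of square-zero extensions by derivations; cf. [7, §§18–20].

**Claim 1.** *For $n\ge0$, every local homomorphism $B\to A/\pi^nL$ lifts to $A$.*

Put $I=\pi^nL$. By formal smoothness we can lift successively along the surjections
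$$A/m^{i+1}A\longrightarrow A/m^iA\times_{A/(I+m^iA)}A/(I+m^{i+1}A)\qquad(i\ge0),$$
whose kernels are nilpotent. Since $A$ is complete and $I$ is closed, the limit is the required lift.

**Claim 2.** *The set $\Theta=\{\sigma(f):\sigma:B\to A\text{ lifts }\rho\}$ is a coset of $\pi^\delta L$ in $L$.*

A lift $\sigma$ exists by Claim 1, and the other lifts are the maps $\sigma+\partial$ with $\partial\in\operatorname{Der}(B,L)$. Composing $\partial$ with the coordinate maps $L_\kappa\to V$ shows that $\partial f\in\pi^\delta L$. Multiplying derivations $B\to V$ by elements of $L$ shows that every element of $\pi^\delta L$ has the form $\partial f$. This proves the claim.

If $0\in\Theta$, put $j=\infty$. Otherwise there is an integer $j<\delta$ with $\Theta\subseteq\pi^jL\setminus\pi^{j+1}L$. In either case we can choose $\sigma$ and the isomorphism $L\cong L_\kappa$ so that $\sigma(f)=\pi^je$. The ring homomorphism
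$$B\star L\to A,\qquad(b,\ell)\mapsto\sigma(b)+\ell,$$
is onto, and its kernel is generated by $(f,-\pi^je)$. Hence $A\cong A(V,\kappa,j)$.

It remains to see that $j$ is an invariant of $A$. By Claim 1, the map $A/\pi^nL\to V$ has a ring-theoretic section if and only if $\Theta$ meets $\pi^nL$. For $A(V,\kappa,j)$ we have $\Theta=\pi^je+\pi^\delta L$, so this happens exactly when $n\le j$. The existence of such a section does not depend on how $A/L$ is identified with $V$. Thus $A$ determines $j$. ∎

**Remark 5.5.** If $V$ contains $\mathbb Q$, then $\delta=0$ and only the idealizations $V\star L_\kappa$ occur. If $V$ has characteristic $p$, we may take $f=p$. Then $\delta=\infty$, and $j$ is the $\pi$-adic order of $p$ in the nilradical. If $V$ has mixed characteristic and $k$ is perfect, every derivation $W\to V$ vanishes, so $\delta$ is the exponent of the different of $V$ over $W$. In this case there are exactly $\delta+1$ rings for each $\kappa$. For example, $\mathbb Z_p[[x]]/(x^2-p)^2\cong A(\mathbb Z_p[\sqrt p],1,0)$ is not the idealization of a module over a DVR.

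## References

[1] D. D. Anderson, J. A. Huckaba and I. J. Papick, A note on stable domains, *Houston J. Math.* 13 (1987), 13–17.

[2] H. Bass, On the ubiquity of Gorenstein rings, *Math. Z.* 82 (1963), 8–28.

[3] S. Bazzoni, Finite character of finitely stable domains, *J. Pure Appl. Algebra* 215 (2011), 1127–1132.

[4] T. Dumitrescu and M. Zafrullah, Characterizing domains of finite ∗-character, *J. Pure Appl. Algebra* 214 (2010), 2087–2091.

[5] S. Gabelli and M. Roitman, On finitely stable domains, I and II, *J. Commut. Algebra* 11 (2019), 49–67, and 12 (2020), 179–198.

[6] C. Greither, On the two generator problem for the ideals of a one-dimensional ring, *J. Pure Appl. Algebra* 24 (1982), 265–276.

[7] A. Grothendieck, Éléments de géométrie algébrique IV, première partie, Chapitre 0, *Publ. Math. IHÉS* 20 (1964).

[8] D. Handelman, Propinquity of one-dimensional Gorenstein rings, *J. Pure Appl. Algebra* 24 (1982), 145–150.

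[9] J. Lipman, Stable ideals and Arf rings, *Amer. J. Math.* 93 (1971), 649–685.

[10] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[11] B. Olberding, Globalizing local properties of Prüfer domains, *J. Algebra* 205 (1998), 480–504.

[12] B. Olberding, On the classification of stable domains, *J. Algebra* 243 (2001), 177–197.

[13] B. Olberding, On the structure of stable domains, *Comm. Algebra* 30 (2002), 877–895.

[14] B. Olberding, Generic formal fibers and analytically ramified stable rings, *Nagoya Math. J.* 211 (2013), 109–135.

[15] B. Olberding, One-dimensional bad Noetherian domains, *Trans. Amer. Math. Soc.* 366 (2014), 4067–4095. (This paper constructs one-dimensional domains of type (c) in Theorem 5.1 from Kähler differentials.)

[16] B. Olberding, Finitely stable rings, in *Commutative Algebra: Recent Advances in Commutative Rings, Integer-Valued Polynomials, and Polynomial Functions*, Springer, 2014, 269–291.

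[17] B. Olberding, One-dimensional stable rings, *J. Algebra* 456 (2016), 93–122; arXiv:1603.02173.

[18] N. Popescu, On a class of Prüfer domains, *Rev. Roumaine Math. Pures Appl.* 29 (1984), 777–786.

[19] D. E. Rush, Two-generated ideals and representations of abelian groups over valuation rings, *J. Algebra* 177 (1995), 77–101.

[20] J. D. Sally and W. V. Vasconcelos, Stable rings, *J. Pure Appl. Algebra* 4 (1974), 319–336.
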